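\documentclass[11pt,reqno]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ddt}{\frac{\mathrm{d}}{\mathrm{d}t}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\dive}{div}

\title[A short proof of vortex-wave uniqueness]{A short proof of uniqueness for
the vortex-wave system with non-constant vorticity near the point vortex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Meyer recently proved that the vortex-wave system has a unique solution if the
initial vorticity is bounded, compactly supported, and differs from a constant
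by $O(|x-X_0|^\alpha)$, $\alpha>2$, near the point vortex $X_0$. We give a short
proof of this theorem, which also covers the endpoint $\alpha=2$ and data in
$L^1\cap L^\infty$. The two flows are compared in a weighted supremum norm, using
the stream function of only one of them.
\end{abstract}

\maketitle

\section{Introduction and main results}

A planar ideal fluid transports its vorticity, and its velocity is the
convolution of the vorticity with the Biot--Savart kernel
\[
K(x)=\frac{x^\perp}{2\pi|x|^2},\qquad x^\perp=(-x_2,x_1).
\]
Let the vorticity be the sum of a bounded function $w_t$ and a unit Dirac mass at
$X(t)$. Discarding the action of the Dirac mass on itself gives the
\emph{vortex-wave system}
\begin{equation}\label{vw}
\partial_tw+\dive(uw)=0,\qquad u_t=K*w_t+K(\cdot-X(t)),\qquad
\dot X(t)=(K*w_t)(X(t)).
\end{equation}
Marchioro and Pulvirenti \cite{MP91} introduced this system and constructed
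global solutions for $w_0\in L^1\cap L^\infty$. Whether these are unique is open
in general. The obstacle is that $\nabla u$ is of size $|x-X(t)|^{-2}$, far
beyond the log-Lipschitz regularity used in the classical theory.

Uniqueness for data that are constant near $X_0=X(0)$ was suggested in
\cite{MP91}. It was proved by Starovoitov \cite{St} for Lipschitz $w_0$, and by
Lacave and Miot \cite{LM09} for bounded, compactly supported $w_0$. Meyer
\cite[Theorem 1.1]{Me26} recently removed the constancy: he proved uniqueness for
all bounded, compactly supported $w_0$ with
\begin{equation}\label{meyer}
\limsup_{x\to X_0}\frac{|w_0(x)-w_0(X_0)|}{|x-X_0|^\alpha}<\infty
\qquad\text{for some }\alpha>2.
\end{equation}
The purpose of this note is to give a much shorter proof of his theorem.

\subsection{Main result}
By a solution with data $(w_0,X_0)$ we mean a function
$w\in L^\infty([0,\infty),L^1\cap L^\infty(\R^2))$ and a continuous curve $X$
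such that, with $u$ as in \eqref{vw},
\begin{equation}\label{sol}
\begin{gathered}
\int_0^\infty\!\!\int_{\R^2}w\,(\partial_t\phi+u\cdot\nabla\phi)\dd x\dd t
=-\int_{\R^2}w_0\,\phi(0,\cdot)\dd x
\quad\text{for all }\phi\in C_c^\infty([0,\infty)\times\R^2),\\
X(t)=X_0+\int_0^t(K*w_\tau)(X(\tau))\dd\tau\quad\text{for all }t\geq0.
\end{gathered}
\end{equation}
This is the notion of solution used in \cite{LM09,Me26}.

\begin{theorem}\label{T}
Let $X_0\in\R^2$ and $w_0\in L^1\cap L^\infty(\R^2)$. Assume that there are
constants $c\in\R$ and $A\geq0$ with
\begin{equation}\label{ass}
|w_0(x)-c|\leq A|x-X_0|^2\qquad\text{for a.e. }x\in\R^2.
\end{equation}
Then the solution of \eqref{sol} with data $(w_0,X_0)$ is unique.
\end{theorem}

A bounded function with \eqref{meyer} satisfies \eqref{ass} with $c=w_0(X_0)$, so
Theorem~\ref{T} contains Meyer's theorem. The endpoint $\alpha=2$ is not covered
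in \cite{Me26}. It admits, for instance, every $w_0\in C_c^2$ with a critical
point at $X_0$. That compact support can be dropped is remarked in \cite{Me26}
without proof.

Concerning the origin of the model, \eqref{vw} has been obtained as a limit of
Euler flows with a concentrated core \cite{Bj}, of a fluid around a small light
body \cite{GLS}, and of Navier--Stokes flows \cite{NN,Ng}. A related uniqueness
problem, in which the singularity of the velocity comes from a rough boundary, is
treated in \cite{AN}.

\subsection{Idea of the proof}
We put the vortex at the origin. The function $\varpi_t=w_t(\cdot+X(t))$ solves
\begin{equation}\label{frame}
\partial_t\varpi+\dive(\bar u\varpi)=0,\qquad \bar u_t=K+b_t,\qquad
b_t=v_t-v_t(0),\qquad v_t=K*\varpi_t.
\end{equation}
As in the Lagrangian proof of Yudovich's theorem \cite{MP94}, we release a
particle from the same point $y$ in two solutions and estimate the distance $s$
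between its two positions. Let $r=|y|$ be small. The field $K$ rotates each
circle about the origin rigidly, so it changes $s$ only through the difference of
the two radii. We measure that difference by the difference $h$ of the values of
a stream function at the two positions. With $\mu$ the log-Lipschitz modulus and
$\delta=\norm{\bar u^1-\bar u^2}_{L^\infty}$, we shall find
\[
\dot s\lesssim \frac{|h|}{r}+\mu(s)+\delta,\qquad
|\dot h|\lesssim r\mu(s)+\frac{\delta}{r}.
\]
All negative powers of $r$ disappear from the inequality for $r^2s+r|h|$. This
controls only $r^2s$, but nothing more is needed: displacing a particle affects
the velocity in proportion to $|\varpi_0(y)-c|\lesssim r^2$. Hence
$\delta\lesssim\mu(\sup_y r^2s)$, and Osgood's lemma applies.

The idea of measuring the radial separation by a stream function is taken from
Meyer \cite{Me26}; see also \cite{Me25}. Lacave and Miot \cite{LM21} had earlier
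followed the stream function along a trajectory to keep particles away from a
vortex. Our Lemma~\ref{L:prop} follows the argument of \cite[Lemma 2.2]{Me26},
and for $\alpha>2$ the estimate in our Lemma~\ref{L:psi} is part of
\cite[Lemma 3.4]{Me26}.

The simplification has two sources. First, \cite{Me26} uses an $L^2$ functional
with singular weights that involves the stream functions of both solutions. The
longest part of that proof is a bound on the difference of their time
derivatives. We evaluate \emph{one} stream function on both trajectories and use
a weight that vanishes at the vortex, so this difference never arises. Second, an
algebraic identity reduces Lemma~\ref{L:psi} to the usual log-Lipschitz estimate,
with no dyadic decomposition. No result of \cite{Me26} is used below.

\subsubsection{Limits of the method}
The exponent $2$ in \eqref{ass} is used in full in both Lemma~\ref{L:psi} and
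Lemma~\ref{L:vel}. We do not settle the case of general Lipschitz data, which is
raised in \cite{Me26}.

\subsection{Structure of the paper}
In Section~\ref{S2} we propagate \eqref{ass} and define the functional.
Section~\ref{S3} derives Theorem~\ref{T} from two a priori bounds, which are
proved in Section~\ref{S4}. The one kernel estimate that we need is proved in the
appendix.

\section{Preparations and definition of the functional}\label{S2}

\subsection{Notation}
Fix an arbitrary $T>0$; all times lie in $[0,T]$. The constants in $\lesssim$ and
$\approx$ depend only on $T$, $A$ and $\norm{w_0}_{L^1\cap L^\infty}$. (Note that
$|c|\leq\norm{w_0}_{L^\infty}$.) We write $B_R$ for the disc of radius $R$ about
$0$, and set
\[
\mu(\sigma)=\sigma\log(e+1/\sigma),\qquad\mu(0)=0.
\]
The function $\mu$ is increasing, and $\mu(\sigma)/\sigma$ is decreasing and at
least $1$. In particular $\lambda\mu(\sigma)\leq\mu(\lambda\sigma)$ for
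$0\leq\lambda\leq1$.

We identify $\R^2$ with $\mathbb C$. A dot denotes the Euclidean inner product,
other products and quotients are complex, and $\mathrm{d}z$ is Lebesgue measure.
Let
\[
\Ca g(x)=\frac1{2\pi}\int_{\R^2}\frac{g(z)}{z-x}\dd z,
\]
so that $K*g=-i\,\overline{\Ca g}$ for real $g$. We use the standard bounds
\begin{align}
\norm{\Ca g}_{L^\infty}&\leq C_p\norm{g}_{L^1\cap L^p}\qquad(2<p\leq\infty),
\label{sup}\\
|\Ca g(x)-\Ca g(x')|&\leq C\norm{g}_{L^1\cap L^\infty}\,\mu(|x-x'|).\label{ll}
\end{align}
The first is H\"older's inequality, and the second is a special case of
Lemma~\ref{L:ker}.

\subsection{Preliminaries}
Lacave and Miot \cite[final section]{LM09} proved that, for any
$w_0\in L^1\cap L^\infty$, every solution of \eqref{sol} is Lagrangian in the
sense of \cite[Definition 1.1]{LM09}. In the frame \eqref{frame} this means the
following. The field $v$ is continuous in $(t,x)$, the curve $X$ is $C^1$, and
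there are measure-preserving homeomorphisms $\Phi_t$ of $\R^2\setminus\{0\}$ such
that $t\mapsto\Phi_t(y)$ is $C^1$ and
\begin{equation}\label{flow}
\ddt\Phi_t(y)=\bar u_t(\Phi_t(y)),\qquad\Phi_0(y)=y,\qquad
\varpi_t\circ\Phi_t=\varpi_0.
\end{equation}
This is the only result on the vortex-wave system that the proof quotes. It shows
that the $L^p$ norms of $\varpi_t$ are constant, so \eqref{sup} and \eqref{ll}
give
\begin{equation}\label{basic}
|\bar u_t(x)|\lesssim1+|x|^{-1},\qquad|b_t(x)-b_t(x')|\lesssim\mu(|x-x'|).
\end{equation}

\subsection{Propagation of \eqref{ass}}
Fix $\chi\in C_c^\infty(B_2)$ with $\chi=1$ on $B_1$, and put
\[
f_t=\varpi_t-c\chi,\qquad\text{so that}\quad\norm{f_t}_{L^1\cap L^\infty}\lesssim1.
\]

\begin{lemma}\label{L:prop}
We have
\[
|b_t(x)|\lesssim|x|,\qquad|\Phi_t(y)|\approx|y|,\qquad
|f_t(x)|\lesssim\min(1,|x|^2).
\]
\end{lemma}

\begin{proof}
Since $K(x)\cdot x=0$,
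\begin{equation}\label{rad}
\Bigl|\ddt|\Phi_t(y)|\Bigr|\leq|b_t(\Phi_t(y))|.
\end{equation}
By \eqref{basic} we have $|b_t(x)|\lesssim\mu(|x|)$, so
$\ell(t)=\log(e+1/|\Phi_t(y)|)$ satisfies $|\dot\ell|\lesssim\ell$. Hence
$\ell(0)\geq\gamma\ell(t)$ for a constant $\gamma\in(0,\frac12)$, and
\[
\min(1,|y|)\lesssim e^{-\ell(0)}\leq|\Phi_t(y)|^\gamma.
\]
As $|\varpi_0(y)-c|\lesssim\min(1,|y|)^2$, it follows from \eqref{flow} that
$|f_t(z)|\lesssim|z|^{2\gamma}$ on $B_1$. Thus $f_t/z$ is bounded in
$L^1\cap L^p$ for $p=2/(1-\gamma)>2$, and \eqref{sup} gives
\[
|\Ca f_t(x)-\Ca f_t(0)|=\bigl|x\,\Ca[f_t/z](x)\bigr|\lesssim|x|.
\]
Since $K*\chi$ is Lipschitz, this proves the first claim. The second now follows
from \eqref{rad} and Gronwall's lemma, and the third from the second, \eqref{ass}
and \eqref{flow}.
\end{proof}

\subsection{The stream function}
Let $G(z)=\frac1{2\pi}\log|z|$, and define
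\begin{equation}\label{defpsi}
k_x(z)=G(z-x)-G(z)+x\cdot\nabla G(z),\qquad
\psi(t,x)=\int_{\R^2}k_x\varpi_t\dd z,\qquad\Psi=G+\psi.
\end{equation}
Then $\psi(t,0)=0$, $\nabla^\perp\psi=b$ and $\nabla^\perp\Psi=\bar u$. In
particular,
\begin{equation}\label{psiprop}
\nabla\Psi\cdot\bar u=0,\qquad|\nabla\Psi|=|\bar u|,\qquad
|\nabla\psi(t,x)|\lesssim|x|,
\end{equation}
where the last bound is Lemma~\ref{L:prop}.

\subsection{The functional $E_t$}
Take two solutions with the same data, and distinguish their quantities by
superscripts $1$ and $2$. For $y\neq0$ set
\[
s_t(y)=|\Phi^1_t(y)-\Phi^2_t(y)|,\qquad
h_t(y)=\Psi^1(t,\Phi_t^1(y))-\Psi^1(t,\Phi_t^2(y)).
\]
Both terms of $h_t$ contain the same function $\Psi^1$. Define
\begin{equation}\label{defE}
D_t(y)=\begin{cases}|y|^2s_t(y)+|y|\,|h_t(y)|,&|y|\leq1,\\
s_t(y),&|y|>1,\end{cases}
\qquad\quad E_t=\sup_{y\neq0}D_t(y).
\end{equation}
Clearly $E_0=0$. Moreover $E_t\lesssim1$. Indeed, for $|y|\leq1$ both $s_t$ and
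$h_t$ are bounded by Lemma~\ref{L:prop} and \eqref{psiprop}, and for $|y|>1$ both
trajectories have bounded speed by Lemma~\ref{L:prop} and \eqref{basic}. As a
supremum of continuous functions of $t$, the function $E_t$ is measurable.

\section{Proof of the Osgood estimate for $E_t$}\label{S3}

We show that
\begin{equation}\label{goal}
\ddt D_t(y)\lesssim\mu(E_t)\qquad\text{for every }y\neq0\text{ and a.e. }t.
\end{equation}

\subsection{Two a priori bounds}
The following lemmas are proved in Section~\ref{S4}.

\begin{lemma}\label{L:psi}
For each solution there is a locally bounded measurable function
$\partial_t\psi$ such that
$\psi(t,x)=\psi(0,x)+\int_0^t\partial_t\psi(\tau,x)\dd\tau$ and
\begin{equation}\label{dtpsi}
|\partial_t\psi(t,x)-\partial_t\psi(t,x')|\lesssim\max(|x|,|x'|)\,\mu(|x-x'|).
\end{equation}
Along any $C^1$ curve $\xi$ in $\R^2\setminus\{0\}$, the function
$\Psi(t,\xi(t))$ is Lipschitz, with derivative
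$\partial_t\psi(t,\xi)+\nabla\Psi(t,\xi)\cdot\dot\xi$ for a.e. $t$.
\end{lemma}

\begin{lemma}\label{L:vel}
We have $\delta_t:=\norm{b^1_t-b^2_t}_{L^\infty(\R^2)}\lesssim\mu(E_t)$.
\end{lemma}

Fix $y\neq0$. Write $r=|y|$ and $\xi_i=\Phi^i_t(y)$, and drop $t$ and $y$ from
the notation. By Lemma~\ref{L:prop} and \eqref{basic},
\begin{equation}\label{reg}
|\xi_1|\approx|\xi_2|\approx r,\qquad
|b^1(\xi_1)-b^2(\xi_2)|\lesssim\mu(s)+\delta.
\end{equation}
The functions $s$ and $h$ are Lipschitz in $t$. Since $\dot s=0$ a.e. on
$\{s=0\}$, we may assume $s>0$ when estimating $\dot s$.

\subsection{Particles with $r>1$}
Here $|K(\xi_1)-K(\xi_2)|=s/(2\pi|\xi_1||\xi_2|)\lesssim s$. Hence
$\dot s\lesssim\mu(s)+\delta$, and Lemma~\ref{L:vel} gives \eqref{goal}.

\subsection{Particles with $r\leq1$}
In the identity
\[
2\pi\bigl(K(\xi_1)-K(\xi_2)\bigr)=\frac{(\xi_1-\xi_2)^\perp}{|\xi_1|^2}
+\xi_2^\perp\Bigl(\frac1{|\xi_1|^2}-\frac1{|\xi_2|^2}\Bigr),
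\]
the first term on the right is orthogonal to $\xi_1-\xi_2$ and so does not
contribute to $\dot s$. By \eqref{reg} and the mean value theorem, the second has
modulus $\lesssim r^{-1}|G(\xi_1)-G(\xi_2)|$. By \eqref{psiprop},
\[
|G(\xi_1)-G(\xi_2)|\leq|h|+|\psi^1(\xi_1)-\psi^1(\xi_2)|\lesssim|h|+rs.
\]
Together with \eqref{reg} and $s\leq\mu(s)$, this yields
\begin{equation}\label{ds}
\dot s\lesssim\frac{|h|}{r}+\mu(s)+\delta.
\end{equation}
Next we differentiate $h$. Since $\nabla\Psi^1\cdot\bar u^1=0$ and
$\bar u^1-\bar u^2=b^1-b^2$,
\[
\dot h=\partial_t\psi^1(\xi_1)-\partial_t\psi^1(\xi_2)
+\nabla\Psi^1(\xi_2)\cdot(b^1-b^2)(\xi_2).
\]
Now $|\nabla\Psi^1(\xi_2)|\lesssim1/r$ by \eqref{basic}, so \eqref{dtpsi} gives
\begin{equation}\label{dh}
|\dot h|\lesssim r\mu(s)+\frac{\delta}{r}.
\end{equation}
Multiply \eqref{ds} by $r^2$ and \eqref{dh} by $r$, and add. As
$r^2\mu(s)\leq\mu(r^2s)$, we get
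\[
\dot D\lesssim r|h|+r^2\mu(s)+\delta\leq D+\mu(D)+\delta.
\]
By Lemma~\ref{L:vel}, this proves \eqref{goal}.

\subsection{Proof of Theorem \ref{T}}
Integrating \eqref{goal} and taking the supremum over $y$ gives
\[
E_t\leq C\int_0^t\mu(E_\tau)\dd\tau.
\]
Since $E$ is bounded and $\int_0^1\mathrm{d}\sigma/\mu(\sigma)=\infty$, Osgood's
lemma shows that $E_t=0$ on $[0,T]$. Thus $\Phi^1=\Phi^2$, and
$\varpi^1=\varpi^2$ by \eqref{flow}. As $\dot X^i(t)=(K*\varpi^i_t)(0)$, we obtain
$X^1=X^2$ and then $w^1=w^2$. Since $T$ was arbitrary, the theorem follows.\qed

\section{Proof of Lemmas \ref{L:psi} and \ref{L:vel}}\label{S4}

\subsection{Proof of Lemma \ref{L:psi}}
We subtract a divergence-free field from the flux $\bar u\varpi$ to make it
vanish at the origin:
\[
F:=\bar u\varpi-c\,\nabla^\perp(\chi\Psi)=\bar uf-c\,\Psi\nabla^\perp\chi.
\]
By \eqref{basic} and Lemma~\ref{L:prop}, $|F_t(z)|\lesssim|z|$ on $B_1$, and
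$|F_t|\lesssim|f_t|+\mathbf 1_{B_2}$ elsewhere. Therefore
\begin{equation}\label{F}
\norm{F_t}_{L^1\cap L^\infty}+\norm{F_t/z}_{L^1\cap L^\infty}\lesssim1.
\end{equation}
We have $\partial_t\varpi+\dive F=0$, with $\varpi_t$ and $F_t$ bounded in $L^1$
and $\varpi_t$ weakly continuous in $t$ by \eqref{flow}. Hence
\begin{equation}\label{test}
\int_{\R^2}\zeta\,(\varpi_t-\varpi_0)\dd z
=\int_0^t\!\!\int_{\R^2}\nabla\zeta\cdot F_\tau\dd z\dd\tau
\end{equation}
for every smooth bounded $\zeta$ with bounded gradient.

This identity extends to $\zeta=k_x$, with its pointwise gradient. Indeed,
replace $G$ by $\frac1{4\pi}\log(|z|^2+\eps^2)$ in the definition of $k_x$. The
resulting function and its gradient are bounded, uniformly in $\eps$, by
multiples of
\[
|G(z-x)-G(z)|+\frac{|x|}{|z|}\qquad\text{and}\qquad
\frac1{|z-x|}+\frac1{|z|}+\frac{|x|}{|z|^2},
\]
respectively. By \eqref{F}, dominated convergence applies to both sides of
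\eqref{test} as $\eps\to0$.

In complex notation $2\pi k_x(z)=\log|z-x|-\log|z|+\re(x/z)$, and so
\[
2\pi\nabla k_x\cdot F
=\re\Bigl[\Bigl(\frac1{z-x}-\frac1z-\frac x{z^2}\Bigr)F\Bigr]
=\re\Bigl[x\Bigl(\frac1{z-x}-\frac1z\Bigr)\frac Fz\Bigr].
\]
Thus \eqref{test} is the integral formula of the lemma, with
\[
\partial_t\psi(t,x)=\re\bigl(x\,W_t(x)\bigr),\qquad
W_t(x)=\Ca[F_t/z](x)-\Ca[F_t/z](0).
\]
By \eqref{F} and \eqref{ll}, $|W_t(x)-W_t(x')|\lesssim\mu(|x-x'|)$, and
$W_t(0)=0$. Let $\rho=\max(|x|,|x'|)$ and $\sigma=|x-x'|\leq2\rho$. Then
\[
|\partial_t\psi(t,x)-\partial_t\psi(t,x')|
\lesssim\rho\,\mu(\sigma)+\sigma\,\mu(2\rho)\leq3\rho\,\mu(\sigma),
\]
because $\mu(\sigma)/\sigma$ is decreasing. This is \eqref{dtpsi}.

For the chain rule, write
\[
\Psi(t',\xi(t'))-\Psi(t,\xi(t))
=\int_t^{t'}\partial_t\psi(\tau,\xi(t'))\dd\tau
+\bigl[\Psi(t,\xi(t'))-\Psi(t,\xi(t))\bigr].
\]
Both terms are $O(|t'-t|)$. By \eqref{dtpsi}, replacing $\xi(t')$ by $\xi(\tau)$
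in the integral causes an error $o(|t'-t|)$. The formula for the derivative
therefore holds at every Lebesgue point of
$\tau\mapsto\partial_t\psi(\tau,\xi(\tau))$.\qed

\subsection{Proof of Lemma \ref{L:vel}}
We omit the index $t$. Since $\varpi^1-\varpi^2=f^1-f^2$, we have
$\delta\leq2\norm{\Ca[f^1-f^2]}_{L^\infty}$. Put
$g^i=f^i\circ\Phi^i=\varpi_0-c\,\chi\circ\Phi^i$. The flows preserve measure, so
for every $x$
\begin{equation}\label{split}
\Ca[f^1-f^2](x)=\frac1{2\pi}\int_{\R^2}
g^1\Bigl(\frac1{\Phi^1-x}-\frac1{\Phi^2-x}\Bigr)\dd y
+\Ca\bigl[(g^1-g^2)\circ(\Phi^2)^{-1}\bigr](x).
\end{equation}
By Lemma~\ref{L:prop} and \eqref{defE},
\[
|g^1(y)|\lesssim\min(1,|y|^2),\qquad\norm{g^1}_{L^1}\lesssim1,\qquad
\min(1,|y|^2)\,s(y)\leq E.
\]
Hence $|g^1|s\lesssim(\mathbf 1_{B_1}+|g^1|)E$, and
$\norm{g^1s}_{L^1\cap L^\infty}\lesssim E$. Lemma~\ref{L:ker}, applied with
$Z_i=\Phi^i-x$ and $\eps=E$, shows that the first term on the right of
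\eqref{split} is $\lesssim\mu(E)$.

Since $|\Phi^i(y)|\approx|y|$, the function
$g^1-g^2=c\,(\chi\circ\Phi^2-\chi\circ\Phi^1)$ vanishes outside a fixed annulus
$\{C^{-1}\leq|y|\leq C\}$. On that annulus $|g^1-g^2|\lesssim s\lesssim E$. By
\eqref{sup}, the second term is $\lesssim E\leq\mu(E)$.\qed

\appendix
\section{A classical estimate}

The next lemma is the usual log-Lipschitz computation for the Biot--Savart kernel
(see \cite[Appendix 2.3]{MP94}), with translations replaced by measure-preserving
maps. The choice $Z_1(y)=y-x$, $Z_2(y)=y-x'$, $M=\norm g_{L^1\cap L^\infty}$ and
$\eps=|x-x'|$ gives \eqref{ll}.

\begin{lemma}\label{L:ker}
Let $Z_1,Z_2$ be maps of the plane, defined almost everywhere, that preserve
Lebesgue measure. If $\norm g_{L^\infty}\leq M$ and
$\norm{g\,(Z_1-Z_2)}_{L^1\cap L^\infty}\leq M\eps$, then, with an absolute
constant $C$,
\[
\int_{\R^2}|g|\,\Bigl|\frac1{Z_1}-\frac1{Z_2}\Bigr|\dd y\leq CM\mu(\eps).
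\]
\end{lemma}

\begin{proof}
Let $m=\min(|Z_1|,|Z_2|)$. The integrand is at most $2M/m$, and also at most
$|g||Z_1-Z_2|/m^2$. By the second bound, the set $\{m\geq1\}$ contributes at most
$M\eps$. On $\{m<1\}$ the two bounds show that the integrand is at most
$2M(\kappa(Z_1)+\kappa(Z_2))$, where
$\kappa(z)=\mathbf 1_{B_1}(z)\min(|z|^{-1},\eps|z|^{-2})$. Finally,
\[
\int_{\R^2}\kappa(Z_i)\dd y=\int_{\R^2}\kappa\dd z
=2\pi\int_0^1\min(1,\eps/\rho)\dd\rho\leq4\pi\mu(\eps).\qedhere
\]
\end{proof}

\end{document}
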